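# Expectation propagation with log-concave sites has a unique fixed point, but need not converge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two conjectures on Gaussian expectation propagation (EP). Dehaene and Barthelmé conjectured that the fixed point is unique when all sites are log-concave. We prove this for sites of any dimension, with no smoothness or strong log-concavity assumption. With a proper Gaussian prior, the fixed point minimizes a geodesically convex function, and the double-loop algorithm converges to it geometrically from every start. Csató conjectured that EP itself converges for log-concave likelihoods. We disprove this for sequential EP in zero-mean probit Gaussian process classification, with the standard initialization.

## 1. Introduction

### Setting

EP [3] approximates a density on $\mathbb R^d$ of the form

$$p(x)\propto f_0(x)\prod_{i=1}^n f_i(B_ix),\qquad f_0(x)=\exp(r\cdot x-\tfrac12x^TAx).$$

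Throughout, $A\succeq0$, each $B_i$ is a $k_i\times d$ matrix of rank $k_i$, each *site* $f_i:\mathbb R^{k_i}\to[0,\infty)$ is log-concave, and the product is not almost everywhere zero. This includes probit, logistic and Poisson regression, multiclass Gaussian process classification, the Bayesian lasso, and Gaussians truncated to convex sets.

EP replaces $f_i$ by $\tilde f_i(y)=\exp(\nu_i\cdot y-\frac12y^T\Lambda_iy)$, with $\Lambda_i$ symmetric. This gives a Gaussian $q=\mathcal N(m,\Sigma)$ with marginals

$$q_i=\mathcal N(m_i,C_i),\qquad m_i=B_im,\qquad C_i=B_i\Sigma B_i^T.$$

The *cavity* $q_i/\tilde f_i$ has precision $R_i=C_i^{-1}-\Lambda_i$. The *tilted law* is proportional to $f_iq_i/\tilde f_i$.

An update resets $(\nu_i,\Lambda_i)$ so that $q_i$ has the mean and covariance of the tilted law. *Sequential* EP updates the sites cyclically, and *parallel* EP updates them simultaneously. *Damping* by $\epsilon$ moves the parameters only a fraction $\epsilon$ of the way. A *fixed point* is a choice of parameters for which $q$ and all cavities are proper Gaussians and no update changes anything.

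### Previous results

Minka [3] established the existence of fixed points for bounded sites. Without log-concavity there can be several.

Dehaene and Barthelmé [4] showed that all fixed points are close to the true moments, for $d=1$ and smooth, strongly log-concave sites. They **conjectured that the fixed point is unique when all sites are log-concave** [4, §1.4]. In [5] they showed that parallel EP behaves like Newton's method in the large-data limit, and can diverge from a poor initialization.

Rasmussen and Williams [6, §3.6], presenting sequential EP for probit classification, record **Csató's conjecture that EP converges whenever the likelihood is log-concave**.

Double-loop algorithms [7, 8, 9] converge to some stationary point. As noted in [9], existing theory does not guarantee that different algorithms reach even the same energy value. Fletcher et al. [10] obtained convergence results for convex penalties when part of the parameters is held fixed. Convexity is known for Gaussian variational inference [11], which is a different approximation.

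I know of no earlier resolution of either conjecture.

### New results

**Theorem 1.** EP has at most one fixed point. This holds for every $A\succeq0$, including $A=0$.

**Theorem 2.** Suppose $A\succ0$.

1. There is exactly one fixed point. Its Gaussian $q^*$ minimizes the strictly geodesically convex function $F$ in (8). The EP evidence satisfies $\log Z_{\rm EP}=-\min F$, and this is at least the best Gaussian variational lower bound.
2. The double-loop iteration (9) converges to $q^*$ geometrically from every initial Gaussian.
3. If all $k_i=1$, then for all sufficiently small $\epsilon>0$, both parallel and sequential EP with damping $\epsilon$ converge geometrically from a neighbourhood of the fixed point.

**Theorem 3.** There is a probit classification problem, with a zero-mean Gaussian prior and a positive definite kernel matrix, on which undamped sequential EP started from $\nu_i=\Lambda_i=0$ does not converge. With a nonzero prior mean, four observations suffice.

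Global convergence of sufficiently damped EP is not decided here.

### Method

The uniqueness argument resembles that of Belmega, Lasaulce and Debbah [1]. They prove uniqueness of a Nash equilibrium for multi-antenna transmitters by verifying Rosen's diagonal strict concavity condition [2]. One compares two equilibria, sums the players' first-order conditions, and determines the sign of the sum by a trace inequality. Their basic inequality is $\operatorname{Tr}[(Z-I)(I-Z^{-1})]\ge0$ for $Z\succ0$. No contraction of the best-response map is needed.

Here the sites are the players, and the cavity plays the role of interference. We compare two equilibria along a matrix geodesic instead of a line segment, so the relevant matrix becomes $(Z-I)\log Z$. The main work is to prove that each player's contribution is monotone along this path.

Below, $\|\cdot\|$ is the Frobenius norm and $H$ is differential entropy.

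## 2. A variance inequality

In this section $Y\in\mathbb R^k$ is **centered**, with covariance $C$ and density $\varphi(y)e^{-|y|^2/2}$, where $\varphi$ is log-concave. A *test function* is a polynomial of degree at most two plus a $C_c^\infty$ function.

We use two published facts about a centered probability density $e^{-W}$ on $\mathbb R^k$ with $W$ smooth and $\nabla^2W\succeq I$.

**(F1)** (Fathi [12, Corollary 2.4], using Klartag [13].) There is a symmetric matrix field $\tau$ with $0\preceq\tau\preceq I$ such that $\mathbb E[Y\cdot w]=\mathbb E\operatorname{Tr}(\tau\nabla w)$ for smooth vector fields $w$ that are compactly supported or linear. In particular, $\mathbb E\tau=C$.

**(F2)** (Cordero-Erausquin, Fradelizi and Maurey [14].) For any smooth, strongly log-concave probability density $e^{-W}$, the functions $\nabla W\cdot\nabla\psi-\Delta\psi$, with $\psi\in C_c^\infty$, are dense in the mean-zero subspace of $L^2(e^{-W})$.

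**Lemma 4.** For every test function $g$ and every $k\times k$ matrix $N$,

$$\operatorname{Var}g(Y)\le \mathbb E|\nabla g(Y)-N^TY|^2+\mathbb E|NY|^2. \tag{1}$$

In particular, $C\preceq I$, and for every vector $b$,

$$D(b,N):=|b|^2+2\mathbb E|NY|^2-\operatorname{Var}(b\cdot Y+Y^TNY)\ge0. \tag{2}$$

For symmetric $N$, (2) is essentially the inequality behind the (B)-theorem [14]. We need nonsymmetric $N$. Related uses of Stein kernels for quadratic forms appear in Letwin [15], and related inequalities involving matrix geometric means appear in Milman, Nakamura and Tsuji [16].

*Proof.* Replacing $Y$ by $\sqrt{1-s}\,Y+\sqrt s\,G$, with $G$ an independent standard Gaussian, preserves the hypotheses by Prékopa's theorem. Both sides of (1) converge as $s\to0$. So we may assume the density is $e^{-W}$ with $W$ smooth and $\nabla^2W\succeq I$. By continuity we may also assume that $N$ is invertible.

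For $\psi\in C_c^\infty$ put

$$u=(N^TN)^{-1}\nabla\psi,\qquad \delta u=u\cdot\nabla W-\operatorname{div}u,\qquad S=N^{-T}(\nabla^2\psi)N^{-1}.$$

Then $S$ is symmetric, and the Jacobian of $u$ is $\nabla u=N^{-1}SN$. Integration by parts gives $\mathbb E[g\,\delta u]=\mathbb E[u\cdot\nabla g]$ and the Bochner identity

$$\mathbb E(\delta u)^2=\mathbb E\operatorname{Tr}[(\nabla u)^2]+\mathbb E[u^T(\nabla^2W)u]\ge\mathbb E\|S\|^2+\mathbb E|u|^2.$$

By (F1) and $\tau^2\preceq\tau$,

$$2\mathbb E[Y\cdot Nu]=2\mathbb E\operatorname{Tr}(SN\tau)\le\mathbb E\|S\|^2+\mathbb E\|N\tau\|^2\le\mathbb E\|S\|^2+\mathbb E|NY|^2.$$

Therefore

$$\begin{aligned}2\mathbb E[g\,\delta u]-\mathbb E(\delta u)^2&\le2\mathbb E[u\cdot(\nabla g-N^TY)]-\mathbb E|u|^2+\mathbb E|NY|^2\\&\le\mathbb E|\nabla g-N^TY|^2+\mathbb E|NY|^2.\end{aligned}$$

By (F2), applied in the coordinates $z=Ny$, we can let $\delta u\to g-\mathbb Eg$ in $L^2$. This proves (1). Linear $g$ with $N=0$ gives $C\preceq I$, and $g=b\cdot y+y^TNy$ gives (2). ∎

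The equality case is needed only when $A$ is singular.

**Lemma 5.** Put $\Lambda=C^{-1}-I\succeq0$. If $D(b,N)=0$ and $NC$ is symmetric, then $\Lambda N=0$ and $\Lambda b=0$.

*Proof.* Let $u(y)=b+Ny$ and $g_0(y)=y\cdot u(y)$. Apply (1) to $g_0+sg$. Equality holds at $s=0$, so the terms linear in $s$ agree:

$$\operatorname{Cov}(g_0,g)=\mathbb E[u\cdot\nabla g]\quad\text{for every test function }g. \tag{3}$$

Hence $u\cdot\nabla\varphi=\kappa\varphi$ in the sense of distributions, with $\kappa=\mathbb Eg_0-\operatorname{Tr}N$. If $T_t$ is the affine flow of $u$, this gives $\varphi\circ T_t=e^{\kappa t}\varphi$ almost everywhere.

Consider the affine map $M_t=\frac12(T_t+T_{-t})=\mathrm{id}+\frac{t^2}2Nu+O(t^4)$. Log-concavity gives $\varphi\circ M_t\ge\varphi$ almost everywhere. Changing variables,

$$1\le\int\varphi(M_ty)e^{-|y|^2/2}dy=1+\frac{t^2}2\big(\mathbb E[Y\cdot Nu]-\operatorname{Tr}N^2\big)+O(t^4).$$

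Thus $\operatorname{Tr}[N^2(I-C)]\le0$. With $S=NC$, this reads $\operatorname{Tr}(SC^{-1}S\Lambda)\le0$, which forces $\Lambda S=0$. So $C^{-1}S=S$, and transposing gives $N=S$. Hence $N$ is symmetric and $\Lambda N=0$.

If $\Lambda e=0$, then $D(e,0)=0$. Identity (3) for the pair $(e,0)$, with $g=(e\cdot y)y_j$, gives $\mathbb E[(e\cdot Y)^2Y_j]=0$. The matrix $N$ is a linear combination of such $ee^T$, so $\mathbb E[(Y^TNY)Y]=0$. Now (3) for $(b,N)$, with $g=y_j$, gives $Cb=b$. ∎

## 3. The energy of one site

Fix a site $f$ on $\mathbb R^k$, and let $\Omega_f\neq\emptyset$ be the interior of $\{f>0\}$. For $C\succ0$ and $\epsilon>0$ define

$$\mathcal E(m,C;\eta,R)=-\log\int f(m+y)e^{\eta\cdot y-\frac12y^TRy}dy-\tfrac12\operatorname{Tr}(RC)+\tfrac12\log\det(2\pi eC),$$

$$h(m,C)=\sup_{\eta,\ R\succeq0}\mathcal E,\qquad h^\epsilon(m,C)=\sup_{\eta,\ R\succ0}\Big[\mathcal E+\frac\epsilon2\log\det(RC)\Big].$$

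Write $Y$ for a random vector with density proportional to the integrand.

**Lemma 6.**

1. The function $h$ is lower semicontinuous and bounded below by an affine function of $m$. It is finite exactly when $m\in\Omega_f$.
2. For $m\in\Omega_f$, both suprema are attained at unique points, and $h,h^\epsilon$ are $C^1$. In terms of the maximizer for $h$,
$$dh=\eta\cdot dm+\tfrac12\operatorname{Tr}[(C^{-1}-R)\,dC]. \tag{4}$$
3. A pair $(\eta,R)$ with $R\succ0$ is the maximizer for $h$ if and only if $\mathbb EY=0$ and $\operatorname{Cov}Y=C$. At the maximizer for $h^\epsilon$, we have $\mathbb EY=0$ and $\operatorname{Cov}Y=C-\epsilon R^{-1}$.
4. For $m\in\Omega_f$, $h^\epsilon\to h$ pointwise as $\epsilon\to0$.

*Proof.* Let $\Psi(\theta,R)=\log\int f(y)e^{\theta\cdot y-\frac12y^TRy}dy$ for $R\succeq0$, and $\Psi=+\infty$ otherwise. This function is proper, lower semicontinuous by Fatou's lemma, and strictly convex on its domain by Hölder's inequality. Substituting $\theta=\eta+Rm$ expresses $h$ through the convex conjugate:

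$$h(m,C)=\Psi^*\big(m,-\tfrac12(C+mm^T)\big)+\tfrac12\log\det(2\pi eC). \tag{5}$$

In particular, $h$ is lower semicontinuous. The same formula holds for $h^\epsilon-\frac\epsilon2\log\det C$, with $\Psi-\frac\epsilon2\log\det R$ in place of $\Psi$.

By log-concavity, $f(y)\le e^{c+l\cdot y}$ for some $c,l$. Taking $\eta=-l$ and $R=C^{-1}$ gives $h\ge-c-l\cdot m$.

If $m\notin\Omega_f$, sending $\eta$ to infinity along a separating direction gives $h=\infty$. If $m\in\Omega_f$, Jensen's inequality for the uniform law on a small ball around $m$ gives $\mathcal E\le c(m,C)-\frac14\operatorname{Tr}(RC)$. So $h$ and $h^\epsilon$ are finite there.

The conjugate of a closed proper strictly convex function is $C^1$ on the interior of its domain, and its gradient is the unique maximizer [17, Theorems 23.5, 25.5 and 26.3]. This proves part 2. Part 3 is the first-order condition for these concave maximization problems.

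For part 4, replacing $R$ by $R+sI$ lowers $\mathcal E$ by at most $\frac s2\operatorname{Tr}C$. Hence $\liminf h^\epsilon\ge h$. Conversely, $\log\det(RC)\le\operatorname{Tr}(RC)$ gives

$$h^\epsilon(m,C)\le h(m,(1-\epsilon)C)-\tfrac k2\log(1-\epsilon)\longrightarrow h(m,C).\qquad∎$$

Call a smooth path $(m_t,C_t)$, $0\le t\le1$, *admissible* if $m_t\in\Omega_f$ is affine in $t$, $C_t\succ0$, and

$$K_t:=\ddot C_t-\dot C_tC_t^{-1}\dot C_t\succeq0.$$

**Proposition 7.** The function $h$ is nondecreasing in $C$ for the order $\preceq$, and it is convex along admissible paths.

Suppose moreover that $h$ is affine along an admissible path, and that the maximizer at $t=0$ has $R\succ0$. Then $\Lambda=C_0^{-1}-R$ satisfies $\Lambda\dot m=0$ and $\operatorname{Tr}(\Lambda\ddot C_0)=0$.

*Proof.* Fix $\epsilon>0$ and a time, which we relabel as $0$. Let $(\eta,R)$ be the maximizer for $h^\epsilon$ there. All definitions are invariant under linear changes of coordinates, so assume $R=I$. Lemma 4 then applies to $Y$, and

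$$C=\operatorname{Cov}Y+\epsilon I\preceq(1+\epsilon)I.$$

The $C$-gradient of $h^\epsilon$ is therefore $\frac12((1+\epsilon)C^{-1}-I)\succeq0$. This holds at every point, so $h^\epsilon$ is nondecreasing in $C$.

Put $v=\dot m$ and

$$N=-\tfrac12\dot CC^{-1},\qquad R_t=I+t(N+N^T)+2t^2N^TN,$$

$$\Gamma(t)=\mathcal E(m_t,C_t;\eta,R_t)+\tfrac\epsilon2\log\det(R_tC_t).$$

Then $\Gamma(t)\le h^\epsilon(m_t,C_t)$, with equality at $0$. We compute $\Gamma''(0)$ term by term.

After a translation, the integral in $\mathcal E$ is $\int f(m+y)e^{Q_t(y)}dy$, where

$$Q_t(y)=\eta\cdot(y-tv)-\tfrac12(y-tv)^TR_t(y-tv).$$

At $t=0$,

$$\dot Q=-\eta\cdot v+v\cdot y-y^TNy,\qquad \ddot Q=-|v|^2+2v^T(N+N^T)y-2|Ny|^2.$$

Since $\mathbb EY=0$, the negative logarithm of the integral has second derivative

$$-\mathbb E\ddot Q-\operatorname{Var}\dot Q=D(-v,N).$$

For the other terms, use $\dot C=-2NC=-2CN^T$ and $\ddot C=4NCN^T+K$:

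$$(\operatorname{Tr}R_tC_t)''=(4-8+4)\operatorname{Tr}(NCN^T)+\operatorname{Tr}K=\operatorname{Tr}K,$$

$$(\log\det C_t)''=\operatorname{Tr}(C^{-1}K),\qquad(\log\det R_t)''=4\|N\|^2-\|N+N^T\|^2\ge0.$$

Adding the terms,

$$\Gamma''(0)\ge D(-v,N)+\tfrac12\operatorname{Tr}\big[((1+\epsilon)C^{-1}-I)K\big]\ge0. \tag{6}$$

A continuous function that is touched from below at each point by a smooth function with nonnegative second derivative there is convex. Indeed, after adding $st^2$ with $s>0$, its difference from any chord has no interior maximum. So $h^\epsilon$ is convex along the path. Letting $\epsilon\to0$ proves the first assertion.

For the second, repeat the computation at $t=0$ with $\epsilon=0$, so that $\operatorname{Cov}Y=C$. The functions $\Gamma$ and $h$ have the same value and derivative at $0$, and $h$ is affine, so $\Gamma''(0)\le0$. By (6), $D(-v,N)=0$ and $\operatorname{Tr}(\Lambda K)=0$. Lemma 5 gives $\Lambda v=0$ and $\Lambda\dot C=0$. Hence $\operatorname{Tr}(\Lambda\ddot C)=0$. ∎

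The choice of path matters. For $f(y)=e^{-|y|}$ on $\mathbb R$ and $C\ge2$, we have $h(0,C)=\frac12\log C+\text{const}$. This is not convex in $C$, in $\sqrt C$, or in any positive power of $C$.

## 4. Proof of Theorem 1

Let $h_i$ be the energy of $f_i$. At a fixed point put $\eta_i=\Lambda_im_i-\nu_i$. The cavity at $m_i+y$ is proportional to $\exp(\eta_i\cdot y-\frac12y^TR_iy)$. Moment matching implies $m_i\in\Omega_{f_i}$, and by Lemma 6 it says that $(\eta_i,R_i)$ is the maximizer for $h_i(m_i,C_i)$. In particular, $q$ determines all site parameters.

The definition of $q$ gives

$$\sum_iB_i^T\eta_i=r-Am,\qquad\sum_iB_i^T\Lambda_iB_i=\Sigma^{-1}-A. \tag{7}$$

The *geodesic* from $\mathcal N(m,\Sigma)$ to $\mathcal N(m',\Sigma')$ is

$$m_t=m+tv,\qquad\Sigma_t=\Sigma^{1/2}Z^t\Sigma^{1/2},$$

where $v=m'-m$ and $Z=\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}$. It satisfies $\ddot\Sigma_t=\dot\Sigma_t\Sigma_t^{-1}\dot\Sigma_t$, and $\log\det\Sigma_t$ is affine in $t$.

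If both endpoints have $B_im,B_im'\in\Omega_{f_i}$, the marginal path $(B_im_t,B_i\Sigma_tB_i^T)$ is admissible, because

$$K_t=B_i\dot\Sigma_t\big[\Sigma_t^{-1}-B_i^T(B_i\Sigma_tB_i^T)^{-1}B_i\big]\dot\Sigma_tB_i^T\succeq0.$$

Now suppose both endpoints come from fixed points. Let $\omega_i(t)$ be the derivative of $h_i$ along the marginal path. It is nondecreasing by Proposition 7. By (4) and (7), for $t\in\{0,1\}$,

$$\sum_i\omega_i(t)=(r-Am_t)\cdot v+\tfrac12\log\det Z-\tfrac12\operatorname{Tr}(A\dot\Sigma_t).$$

Subtracting gives

$$0\le\sum_i\big(\omega_i(1)-\omega_i(0)\big)=-v^TAv-\tfrac12\operatorname{Tr}\big[\Sigma^{1/2}A\Sigma^{1/2}(Z-I)\log Z\big]\le0,$$

since $(Z-I)\log Z\succeq0$. If $A\succ0$, this forces $v=0$ and $Z=I$.

For general $A\succeq0$, it shows that every $\omega_i$ is constant, that $v^TAv=0$, and that $\int_0^1\operatorname{Tr}(A\ddot\Sigma_t)dt=0$. The integrand is continuous and nonnegative, so $\operatorname{Tr}(A\ddot\Sigma_0)=0$. The second part of Proposition 7 gives

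$$\Lambda_iB_iv=0,\qquad\operatorname{Tr}(B_i^T\Lambda_iB_i\ddot\Sigma_0)=0\qquad\text{for all }i.$$

Summing with (7) yields $v^T\Sigma^{-1}v=0$ and $\|\log Z\|^2=\operatorname{Tr}(\Sigma^{-1}\ddot\Sigma_0)=0$. The two fixed points coincide. ∎

## 5. Proof of Theorem 2

Assume $A\succ0$. For Gaussian $q$, define

$$F(q)=-\mathbb E_q\log f_0-H(q)+\sum_ih_i(m_i,C_i). \tag{8}$$

This is the expectation-consistent free energy of [8], with cavity precisions restricted to be positive semidefinite.

### Part 1: existence and the variational principle

Along a nonconstant geodesic, the first two terms of (8) together have second derivative $v^TAv+\frac12\operatorname{Tr}(A\ddot\Sigma_t)>0$. By Proposition 7, $F$ is strictly geodesically convex on its domain.

By Lemma 6, that domain is the nonempty open set where all $m_i\in\Omega_{f_i}$, and $F$ is $C^1$ there. Also, $F$ is lower semicontinuous and is at least

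$$\tfrac12m^TAm+\tfrac12\operatorname{Tr}(A\Sigma)-\tfrac12\log\det\Sigma$$

plus an affine function of $m$. Its sublevel sets are therefore compact, and it has a unique minimizer $q^*$.

Let $(\eta_i,R_i)$ be the maximizers for $h_i$ at $q^*$. Put $\Lambda_i=C_i^{-1}-R_i$ and $\nu_i=\Lambda_im_i-\eta_i$. By (4), stationarity of $F$ is exactly (7), so these sites produce $q^*$.

Monotonicity of $h_i$ gives $\Lambda_i\succeq0$. Thus $\Sigma^{-1}\succ B_i^T\Lambda_iB_i$. Multiplying by $B_i\Sigma$ on the left and its transpose on the right gives $C_i\succ C_i\Lambda_iC_i$, that is, $R_i\succ0$. By Lemma 6(3), the moments match. We have a fixed point, and it is unique by Theorem 1.

Jensen's inequality under $q_i$ gives $h_i(m_i,C_i)\le-\mathbb E_{q_i}\log f_i$. Hence

$$-\min F\ge\sup_{q\ \text{Gaussian}}\Big\{\mathbb E_q\log\Big[f_0(x)\prod_if_i(B_ix)\Big]+H(q)\Big\}.$$

The right side is the best Gaussian variational lower bound.

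By definition, $Z_{\rm EP}=\int f_0\prod_is_i\tilde f_i(B_ix)\,dx$, where $s_i$ is chosen so that $s_i\tilde f_i$ and $f_i$ have the same integral against the cavity. Replacing $f_i$ by $s_i\tilde f_i$ therefore leaves $\mathcal E$ unchanged at the fixed point, and it makes Jensen's inequality an equality. So $h_i=-\mathbb E_{q_i^*}\log(s_i\tilde f_i)$ there, and $F(q^*)=-\log Z_{\rm EP}$.

### Part 2: the double loop

The double-loop scheme of [7, 8] linearizes the marginal entropies in (5). Applied to (8), it is

$$q^{s+1}=\arg\min_q\Big[F(q)+\sum_i\mathrm{KL}(q_i\,\|\,q_i^s)\Big]. \tag{9}$$

By (5), each step is a strictly convex problem in the moments $(m,\Sigma+mm^T)$. A minimizer exists by compactness of sublevel sets. All iterates with $s\ge1$ lie in the compact, geodesically convex set $\mathcal S=\{F\le F(q^1)\}$.

Let $q(t)$ be the geodesic from $q^s$ to $q^*$, and put $\delta^2=|v|^2+\|\log Z\|^2$. By compactness, there are $\kappa,L>0$, independent of $s$, such that for $0\le t\le1$,

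$$v^TAv+\tfrac12\operatorname{Tr}(A\ddot\Sigma_t)\ge2\kappa\delta^2,\qquad\sum_i\mathrm{KL}(q_i(t)\,\|\,q_i^s)\le Lt^2\delta^2.$$

Using $q(t)$ as a competitor in (9) gives

$$F(q^{s+1})\le(1-t)F(q^s)+tF(q^*)-\kappa t(1-t)\delta^2+Lt^2\delta^2.$$

With $t=\kappa/(\kappa+L)$, the last two terms cancel:

$$F(q^{s+1})-F(q^*)\le\frac L{\kappa+L}\big(F(q^s)-F(q^*)\big).$$

Strong convexity also gives $\kappa\delta^2\le F(q^s)-F(q^*)$. So the means and covariances converge geometrically.

### Part 3: damped EP

Let all $k_i=1$. At the fixed point define

$$\xi_i=\frac{B_ix-m_i}{\sqrt{C_i}},\qquad\phi_i=\Big(\xi_i,\ \frac{\xi_i^2-1}{\sqrt2}\Big),\qquad\ell_i=\Lambda_iC_i\in[0,1).$$

Let $G$ be the covariance matrix of $(\phi_1,\dots,\phi_n)$ under $q^*$. Its diagonal blocks are identities. Let $T$ be block diagonal, with $T_i\succ0$ the covariance of $\phi_i$ under the $i$th tilted law.

Multiply each $\tilde f_i$ by $e^{\alpha_i\cdot\phi_i}$, and put $u=G\alpha$. To first order, the natural parameter of $q_i$ changes by $u_i$, and that of its cavity by $u_i-\alpha_i$. The tilted moments then change by $T_i(u_i-\alpha_i)$. So undamped parallel EP has Jacobian

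$$J=(T-I)(G-I).$$

We need two bounds. First, (2) applied to $Y=\sqrt{1-\ell_i}\,\xi_i$ under the tilted law gives

$$T_i\preceq(1-\ell_i)^{-1}I. \tag{10}$$

Second, under $q^*$ write $\xi_i=e_i\cdot z$, with $z=\Sigma^{-1/2}(x-m)$ and $|e_i|=1$. By (7), $\sum_i\ell_ie_ie_i^T\prec I$. For real $\alpha$, write

$$\sum_i\alpha_i\cdot\phi_i=w\cdot z+(z^TSz-\operatorname{Tr}S)/\sqrt2$$

with $S$ symmetric. Then $u_i=(e_i\cdot w,\ e_i^TSe_i)$. If $u\ne0$, it follows that

$$\sum_i\ell_i|u_i|^2\le\sum_i\ell_i\big((e_i\cdot w)^2+|Se_i|^2\big)<|w|^2+\|S\|^2=\alpha^*G\alpha. \tag{11}$$

The outer inequality extends to complex $\alpha$ by taking real and imaginary parts.

Suppose $J\alpha=\zeta\alpha$ with $\operatorname{Re}\zeta\ge1$. In an orthonormal eigenbasis of $T_i-I$, take a coordinate with eigenvalue $j>-1$. That coordinate of $\alpha_i$ is $j/(\zeta+j)$ times the same coordinate of $u_i$. By (10),

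$$\operatorname{Re}\frac j{\zeta+j}\le\max\Big\{0,\frac j{1+j}\Big\}\le\ell_i.$$

Hence $\alpha^*G\alpha=\operatorname{Re}(u^*\alpha)\le\sum_i\ell_i|u_i|^2$. By (11), $u=0$, and so $\alpha=0$.

Every eigenvalue of $J-I$ therefore has negative real part. A damped sweep, parallel or sequential, is smooth near the fixed point and has Jacobian $I+\epsilon(J-I)+O(\epsilon^2)$. Its spectral radius is below one for small $\epsilon$. ∎

## 6. Proof of Theorem 3

All sites are $f_i=\Phi$, the standard normal distribution function. We arrange that EP imitates a pivoting rule for a linear complementarity problem. Such rules are known to be able to cycle [18].

### The probit update

For a cavity $\mathcal N(\mu,c)$, put

$$z=\frac\mu{\sqrt{1+c}},\qquad\rho=\frac{\Phi'(z)}{\Phi(z)},\qquad\chi=\rho(z+\rho).$$

The tilted mean and variance are $\mu+c\rho/\sqrt{1+c}$ and $c-c^2\chi/(1+c)$ [6, §3.6]. The updated site is therefore

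$$\Lambda=\frac\chi{1+c-c\chi},\qquad\nu=\frac{\sqrt{1+c}\,(\chi z+\rho)}{1+c-c\chi}.$$

As $z\to-\infty$, we have $\rho=-z-z^{-1}+O(|z|^{-3})$, so $(\nu,\Lambda)\to(0,1)$. Call this limit *on*. As $z\to+\infty$, $(\nu,\Lambda)\to(0,0)$. Call this limit *off*. Both limits are uniform for bounded $c$.

### Four observations

Let $w\sim\mathcal N(0,I_2)$ and $y_i=a_i\cdot w+\beta b_i$, with sites $\Phi(y_i)$, where

$$a_1=(2,2),\quad a_2=(-2,0),\quad a_3=(-2,2),\quad a_4=(2,0),\qquad b=(-5,2,-5,2).$$

For bounded site parameters with $\Lambda_j\ge0$, the cavity of $y_i$ has variance at most $8$. Its mean is $\beta\mu_i(\Lambda)+O(1)$, where

$$\mu_i(\Lambda)=b_i+a_i\cdot\bar w,\qquad\bar w=-\Big(I+\sum_{j\ne i}\Lambda_ja_ja_j^T\Big)^{-1}\sum_{j\ne i}\Lambda_jb_ja_j.$$

In the limit $\beta\to\infty$, an update turns site $i$ on if $\mu_i<0$ and off if $\mu_i>0$. Starting with all sites off gives the following.

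| Step | Site | Other sites on | $\bar w$ | $\mu_i$ | Sites on afterwards |
|---|---|---|---|---|---|
| 1 | 1 | none | $(0,0)$ | $-5$ | 1 |
| 2 | 2 | 1 | $(10/9,\ 10/9)$ | $-2/9$ | 1, 2 |
| 3 | 3 | 1, 2 | $(30/29,\ 34/29)$ | $-137/29$ | 1, 2, 3 |
| 4 | 4 | 1, 2, 3 | $(4/13,\ 20/9)$ | $34/13$ | 1, 2, 3 |
| 5 | 1 | 2, 3 | $(10/29,\ 66/29)$ | $7/29$ | 2, 3 |
| 6 | 2 | 3 | $(-10/9,\ 10/9)$ | $38/9$ | 3 |

The reflection $w_1\mapsto-w_1$ exchanges sites $1\leftrightarrow3$ and $2\leftrightarrow4$. Steps 7–12 are therefore the reflections of steps 1–6, and they end with only site 1 on. Step 13 then has the same cavity as step 1. The limiting pattern has period twelve.

We now pass to finite $\beta$. Call a state *$\delta$-close* to a pattern if all $\Lambda_j\ge0$ and each site is within distance $\delta$ of its on or off value.

Choose $\delta$ so small that, at each of the twelve steps, every $\delta$-close state has $|\mu_i|\ge1/5$ with the tabulated sign. Then choose $\beta$ so large that the updated site is always within $\delta/2$ of its limiting value. By induction, EP stays $\delta$-close to the periodic pattern forever.

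Sweeps $2,5,8,\dots$ end with sites 3 and 4 on. Sweeps $3,6,9,\dots$ end with only site 1 on. The corresponding limiting values of $\mathbb E_qw_1/\beta$ are $-30/29$ and $10/9$. Note that $y_4-y_2=4w_1$. For small $\delta$ and large $\beta$, we thus have $\mathbb E_q(y_4-y_2)<-2$ infinitely often and $\mathbb E_q(y_4-y_2)>2$ infinitely often. EP does not converge.

### Removing the prior mean

Fix $\delta$ and $\beta$ as above. Let $u_1,\dots,u_M,\xi_1,\dots,\xi_4$ be further independent standard Gaussians, and redefine

$$U=\frac{\sqrt\pi\,\beta}M\sum_{j=1}^Mu_j,\qquad y_i=a_i\cdot w+b_iU+\frac{\xi_i}M.$$

The latent vector $(u_1,\dots,u_M,y_1,\dots,y_4)$ is centered Gaussian with positive definite covariance. Give each coordinate the site $\Phi$, and sweep in this order. Call the first $M$ sites *auxiliary* and the last four *main*.

Let $\lambda^\circ$ be the site obtained from the cavity $\mathcal N(0,1)$. It turns that cavity into $\mathcal N(\pi^{-1/2},1-\pi^{-1})$. The first $M$ updates set all auxiliary sites exactly to $\lambda^\circ$.

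We claim that, for small $\delta'$ and then large $M$, two conditions persist from then on:

- every auxiliary site is within $\delta'$ of $\lambda^\circ$;
- the main sites are $\delta$-close to the periodic pattern.

*Main updates.* Under the prior multiplied by the auxiliary Gaussian sites, $U$ is independent of $(w,\xi)$. It has mean $\beta+O(\delta')$ and variance $O(1/M)$. As $\delta'\to0$ and $M\to\infty$, the main cavities therefore converge to those of the four-observation example, uniformly over the compact set of $\delta$-close states. The margin $\delta/2$ preserves the second condition.

*Auxiliary updates.* Integrating $(w,\xi)$ out of the main Gaussian sites leaves a factor proportional to $\exp(\kappa_1U-\frac12\kappa_2U^2)$. Here $\kappa_2\ge0$, and both coefficients are bounded independently of $M$.

Write $U=\sqrt\pi\beta u_j/M+U'$. Under the prior multiplied by the other auxiliary sites, $U'$ has bounded mean and variance. Integrating it out shows that the natural parameters of the cavity of $u_j$ differ from those of $\mathcal N(0,1)$ by $O(1/M)$. The updated site is $\lambda^\circ+O(1/M)$, which preserves the first condition.

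The claim follows by induction. The same uniform convergence shows that $\mathbb E_q(y_4-y_2)$ is below $-1$ infinitely often and above $1$ infinitely often. ∎

## References

1. E. V. Belmega, S. Lasaulce, M. Debbah. Power allocation games for MIMO multiple access channels with coordination. *IEEE Trans. Wireless Commun.* 8, 2009.
2. J. B. Rosen. Existence and uniqueness of equilibrium points for concave n-person games. *Econometrica* 33, 1965.
3. T. Minka. Expectation propagation for approximate Bayesian inference. *UAI*, 2001.
4. G. Dehaene, S. Barthelmé. Bounding errors of Expectation-Propagation. *NIPS*, 2015. arXiv:1601.02387.
5. G. Dehaene, S. Barthelmé. Expectation propagation in the large data limit. *J. R. Stat. Soc. B* 80, 2018. arXiv:1503.08060.
6. C. E. Rasmussen, C. K. I. Williams. *Gaussian Processes for Machine Learning*. MIT Press, 2006.
7. T. Heskes, O. Zoeter. Expectation propagation for approximate inference in dynamic Bayesian networks. *UAI*, 2002.
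8. M. Opper, O. Winther. Expectation consistent approximate inference. *JMLR* 6, 2005.
9. M. Seeger, H. Nickisch. Fast convergent algorithms for expectation propagation approximate Bayesian inference. *AISTATS*, 2011. arXiv:1012.3584.
10. A. Fletcher, M. Sahraee-Ardakan, S. Rangan, P. Schniter. Expectation consistent approximate inference: generalizations and convergence. arXiv:1602.07795.
11. E. Challis, D. Barber. Gaussian Kullback–Leibler approximate inference. *JMLR* 14, 2013.
12. M. Fathi. Stein kernels and moment maps. *Ann. Probab.* 47, 2019. arXiv:1804.04699.
13. B. Klartag. Logarithmically-concave moment measures I. *Geometric Aspects of Functional Analysis*, Springer, 2014.
14. D. Cordero-Erausquin, M. Fradelizi, B. Maurey. The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems. *J. Funct. Anal.* 214, 2004.
15. B. Letwin. The KLS constant is $O(\log^{1/4}n)$. arXiv:2607.24164.
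16. E. Milman, S. Nakamura, H. Tsuji. Gaussian inequalities with different covariance matrices – the heterovariant Gaussian Brunn–Minkowski inequality. arXiv:2610.13596.
17. R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.
18. A. Stickney, L. Watson. Digraph models of Bard-type algorithms for the linear complementarity problem. *Math. Oper. Res.* 3, 1978.
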